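\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem \ref{thm: main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Spectrality and strong symmetry make squaring quadratic:\\
a short proof of the Barnum--Hilgert theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barnum and Hilgert that the spectral, strongly symmetric convex bodies are the simplices and the state spaces of simple Euclidean Jordan algebras. The original proof locates these bodies in the classification of regular convex bodies, which rests on the classifications of polar representations and symmetric spaces. Here the Jordan product is constructed directly. Two elementary inequalities, pointing in opposite directions, show that squaring the coefficients of a spectral decomposition is a quadratic map, and the resulting formula gives the Jordan identity. The argument treats all ranks at once. It uses no classification, no theory of faces, and no earlier characterization of Jordan state spaces.
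\end{abstract}

\section{Introduction}

In \cite{BH}, Barnum and Hilgert answered a question of Barnum, M\"uller and Ududec \cite{BMU} by showing that one of three postulates used there to characterize Jordan state spaces, the absence of higher-order interference, is redundant. In this paper we give a direct proof of their result:

\begin{theorem}[Barnum--Hilgert]\label{thm: main}
For a nonempty finite-dimensional compact convex set $\Omega$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Omega$ is spectral and strongly symmetric;
\item[(b)] $\Omega$ is a simplex, or is affinely isomorphic to the normalized state space of a simple Euclidean Jordan algebra.
\end{enumerate}
\end{theorem}

The properties in (a) come from general probabilistic theories, where $\Omega$ is the set of states of a physical system. They abstract two facts about density matrices: each can be diagonalized, and any two orthonormal bases are related by a unitary.

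The only previous proof we know is that of \cite{BH}, published in \cite{BH2}. It starts from the analysis of the face lattice in \cite{BMU}, shows that $\Omega$ is regular in the sense of Farran and Robertson \cite{FR}, and finds its associated polytope to be a simplex. Rank two is treated separately. For higher rank, the Madden--Robertson tables \cite{MR}, which depend on Dadok's classification of polar representations \cite{Dadok} and Cartan's of symmetric spaces, are compared with the list of simple Euclidean Jordan algebras \cite{JNW}.

We instead define $x^2$ by squaring the coefficients in a spectral decomposition of $x$, and prove that $x\mapsto x^2$ is quadratic. The model is the formula
\[
(x^2)_{ii}=x_{ii}^2+\sum_{j\ne i}|x_{ij}|^2
\]
for Hermitian matrices. Its last term is $\frac12\|\Pi_ix\|^2$, where $\Pi_i$ keeps the off-diagonal entries of row and column $i$. We construct such projections in general. For idempotent $x$ we bound each $\|\Pi_ix\|^2$ from below and their sum from above. The bounds match, and the formula follows.

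Section \ref{sec: background} gives the definitions, and Section \ref{sec: examples} proves the known implication from (b) to (a). Section \ref{sec: frames} derives an inner product and a functional calculus from (a). Section \ref{sec: quadratic} contains the main argument, and Section \ref{sec: main} deduces the theorem. Section \ref{sec: discussion} relates the steps to earlier work.

\section{Background and framework}\label{sec: background}

We embed $\Omega$ in a real vector space $V$ so that its affine span is the hyperplane $u=1$ of a linear functional $u$, and put $V_+:=\R_+\Omega$. Points of $\Omega$ are \emph{states}, and extreme points are \emph{pure states}. The affine automorphisms of $\Omega$ extend linearly to $V$ and form a compact subgroup $K:=\Aut\Omega$ of $GL(V)$. Thus $K$ is a Lie group, and we write $\fk$ for its Lie algebra. The group preserves $u$ and fixes the barycenter $c$ of $\Omega$, which is interior to $V_+$.

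\begin{definition}[\cite{BMU,BH}]
An \emph{effect} is a linear functional with values in $[0,1]$ on $\Omega$. A \emph{frame}, or \emph{$k$-frame}, is a sequence $p_1,\dots,p_k$ of pure states for which there are effects $\varepsilon_1,\dots,\varepsilon_k$ with $\sum_i\varepsilon_i=u$ and $\varepsilon_i(p_j)=\delta_{ij}$. The set $\Omega$ is \emph{spectral} if every state is in the convex hull of a frame. It is \emph{strongly symmetric} if $K$ is transitive on $k$-frames for every $k$.
\end{definition}

Frames are linearly independent, and each pure state is a $1$-frame. Reorderings of frames are frames. So are nonempty subsequences, since the unused effects can be added to one of the others.

\section{Simplices and simple Jordan state spaces are spectral and strongly symmetric}\label{sec: examples}

A \emph{Euclidean Jordan algebra} is a finite-dimensional real commutative algebra $(V,\bullet)$ with unit $e$ that satisfies $x^2\bullet(x\bullet y)=x\bullet(x^2\bullet y)$ and has an inner product that is \emph{associative}: $\ip{x\bullet y}{z}=\ip{y}{x\bullet z}$. A nonzero idempotent is \emph{primitive} if it is not a sum of two nonzero idempotents. A \emph{Jordan frame} is a sequence of primitive idempotents with sum $e$ and pairwise products zero. We use four textbook facts from \cite{FK}.

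\begin{enumerate}
\item[(J1)] Every $x$ can be written $\sum_j\lambda_jq_j$ for a Jordan frame $(q_j)$. For any such expression, $\sum_j\lambda_j$ equals the trace $\tr x$, which is linear in $x$ (Theorem III.1.2).
\item[(J2)] The form $\tr(x\bullet y)$ is an associative inner product, for which the squares form a self-dual closed convex cone $V_+$ (Propositions II.4.3 and III.1.5, Theorem III.2.1).
\item[(J3)] The automorphisms of a simple algebra are transitive on its ordered Jordan frames (Theorem IV.2.5).
\item[(J4)] The algebra is, in a unique way, a direct sum of simple ideals (Proposition III.4.4).
\end{enumerate}

The \emph{normalized state space} is $\{x\in V_+:\tr x=1\}$.

\begin{proposition}[cf. \cite{BMU,BH}]\label{prop: examples}
In Theorem \ref{thm: main}, (b) implies (a).
\end{proposition}

\begin{proof}
The frames of a simplex are the lists of distinct vertices, and every permutation of the vertices extends to an automorphism. This settles the case of simplices.

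Consider a simple algebra, with the inner product of (J2). Jordan frames are orthonormal, and by (J1) and (J2) every state is in the convex hull of one. By (J1) every idempotent is a sum of members of a Jordan frame, so the primitive ones are states of norm one. Since $\Omega$ is their convex hull, they are exactly the pure states. A Jordan frame $(q_j)$ is distinguished by the effects $\ip{q_j}{\cdot}$, so $\Omega$ is spectral.

By (J3), strong symmetry will follow if every frame extends to a Jordan frame. For $a\in V_+$, multiplication by $a$ is positive semidefinite, because $\ip{a\bullet x}{x}=\ip{a}{x^2}\ge0$. Hence for an idempotent $p$,
\begin{equation}\label{eq: annihilate}
a\in V_+,\quad \ip{a}{p}=0\quad\Longrightarrow\quad a\bullet p=0.
\end{equation}
Let $p_1,\dots,p_k$ be a frame with effects $\ip{a_i}{\cdot}$. Self-duality puts $a_i$ and $e-a_i$ in $V_+$, so \eqref{eq: annihilate} gives $a_i\bullet p_j=\delta_{ij}p_j$. For $i\ne j$ we get
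\[
\ip{p_i}{p_j}=\ip{a_i\bullet p_i}{p_j}=\ip{p_i}{a_i\bullet p_j}=0,
\]
and hence $p_i\bullet p_j=0$. So $e-\sum_ip_i$ is an idempotent orthogonal to each $p_i$. Write it as a possibly empty sum of members $q_l$ of a Jordan frame. For each $i$, the numbers $\ip{q_l}{p_i}$ are nonnegative with sum zero, so $q_l\bullet p_i=0$ by \eqref{eq: annihilate}. The $p_i$ and $q_l$ together form a Jordan frame.
\end{proof}

\section{First consequences of spectrality and strong symmetry}\label{sec: frames}

From now on $\Omega$ is spectral and strongly symmetric, and no algebra structure is assumed. Let $r$ be the largest length of a frame, call the $r$-frames \emph{maximal}, and put $e:=rc$. If $r=1$, every state is pure and $\Omega$ is a point, which is a simplex. So we assume $r\ge2$.

\begin{proposition}[cf. \cite{MU,BMU}]\label{prop: frames}
\mbox{}
\begin{enumerate}
\item Every frame extends to a maximal frame, every maximal frame sums to $e$, and every $x\in V$ is in the span of a maximal frame.
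\item $V$ has a $K$-invariant inner product for which all frames are orthonormal and $u=\ip{e}{\cdot}$.
\item For a pure state $p$ and a state $\omega$ we have $0\le\ip{p}{\omega}\le1$, and $\ip{p}{\omega}=1$ only if $\omega=p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Any frame is the image under $K$ of an initial segment of a maximal frame, so it extends to one. By spectrality, $c=\sum_i\lambda_ip_i$ is then a convex combination of a maximal frame. Every permutation of the $p_i$ is induced by an element of $K$, which fixes $c$. Hence $\lambda_i=1/r$ and $\sum_ip_i=e$. By transitivity every maximal frame sums to $e$. For $x\in V$ and large $t$, the vector $x+te$ lies in $V_+$, hence in the span of a maximal frame. That span contains $e$, and so contains $x$.

(2) Choose a $K$-invariant inner product on $\ker u$. By strong symmetry, $\alpha:=\|p-c\|^2>0$ and $\beta:=\ip{p-c}{q-c}$ do not depend on the $2$-frame $(p,q)$. Rescale so that $\alpha=1-1/r$. For a maximal frame $\sum_i(p_i-c)=0$, so $\alpha+(r-1)\beta=0$ and $\beta=-1/r$. Extend the inner product to $V$ by declaring $c\perp\ker u$ and $\|c\|^2=1/r$. Then $\ip{p_i}{p_j}=\delta_{ij}$ and $\ip{e}{\cdot}=u$.

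(3) Pure states have norm one, so $\Omega$ lies in the unit ball. The Cauchy--Schwarz inequality gives the upper bound and its equality case. Now extend $p$ to a maximal frame, and let $\ip{a}{\cdot}$ be an effect equal to $1$ at $p$ and $0$ at the other members. Write $a=\sum_j\mu_jq_j$ for a maximal frame $(q_j)$. Then $\mu_j=\ip{a}{q_j}\ge0$ and $\sum_j\mu_j=\ip{a}{e}=1$, so $a$ is a state. Since $\ip{p}{a}=1$, we have $a=p$. Thus $\ip{p}{\cdot}$ is an effect.
\end{proof}

\begin{lemma}\label{lem: calculus}
Let $\varphi:\R\to\R$ be any function, and let $x=\sum_i\lambda_ip_i$ for a maximal frame $(p_i)$. Then $\varphi(x):=\sum_i\varphi(\lambda_i)p_i$ does not depend on the decomposition. Consequently $\varphi(gx)=g\varphi(x)$ for $g\in K$.
\end{lemma}

\begin{proof}
For two maximal frames, the matrix $\ip{p_i}{q_j}$ has nonnegative entries, and its rows and columns sum to $1$. So for arbitrary coefficients,
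\[
\Big\|\sum_i\lambda_ip_i-\sum_j\mu_jq_j\Big\|^2=\sum_{i,j}(\lambda_i-\mu_j)^2\ip{p_i}{q_j}.
\]
This vanishes exactly when $\lambda_i=\mu_j$ for all $i,j$ with $\ip{p_i}{q_j}>0$. That condition persists when $\varphi$ is applied to all the coefficients.
\end{proof}

In particular $x^2$ is defined. We call $f$ an \emph{idempotent} if $f^2=f$, that is, if $f$ is the sum of a subset of a maximal frame.

\begin{lemma}\label{lem: subspace}
For a pure state $p$, let $N_p$ be the union of the spans of the maximal frames containing $p$. Then $N_p$ is a linear subspace.
\end{lemma}

\begin{proof}
Let $x=\sum_i\lambda_ip_i$ for a maximal frame. For a state $\omega$, the number $\ip{x}{\omega}$ is an average of the $\lambda_i$ with weights $\ip{p_i}{\omega}$. So $\ip{x}{\cdot}$ attains its maximum over $\Omega$ at a member of the frame. If one $\lambda_i$ exceeds all the others, then $p_i$ is the only maximizer, by Proposition \ref{prop: frames}(3).

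Let $y,z\in N_p$. For large $t$, the state $p$ is the only maximizer of both $\ip{y+tp}{\cdot}$ and $\ip{z+tp}{\cdot}$, hence of their sum. A maximal frame whose span contains $y+z+2tp$ must therefore contain $p$, and so $y+z\in N_p$. Closure under scalar multiplication is clear.
\end{proof}

\section{Squaring is a quadratic map}\label{sec: quadratic}

\begin{proposition}\label{prop: quadratic}
Let $p_1,\dots,p_r$ be a maximal frame, with span $\fa$. There are commuting orthogonal projections $\Pi_1,\dots,\Pi_r$ on $V$, vanishing on $\fa$, such that
\begin{equation}\label{eq: key}
\ip{x^2}{p_i}=\ip{x}{p_i}^2+\tfrac12\|\Pi_ix\|^2\qquad\text{for all }x\in V\text{ and all }i.
\end{equation}
\end{proposition}

We first prove two lemmas, one for each inequality. Let the idempotent $f$ be a sum of $m$ members of a frame. Let $(q_j)$ be any maximal frame, and put $h_j:=\ip{f}{q_j}$. Then $0\le h_j\le1$, since $f$ and $e-f$ lie in $V_+$. Also $\sum_jh_j=m=\|f\|^2$. Therefore
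\begin{equation}\label{eq: distance}
\dist\big(f,\lin\{q_1,\dots,q_r\}\big)^2=\|f\|^2-\sum_jh_j^2=\sum_jh_j(1-h_j).
\end{equation}

\begin{lemma}\label{lem: lower}
Let $f$ be an idempotent, $p$ a pure state, and $h:=\ip{f}{p}$. Then $\|f-z\|^2\ge2h(1-h)$ for every $z\in N_p$.
\end{lemma}

\begin{proof}
Choose a maximal frame $q_1=p,q_2,\dots,q_r$ whose span contains $z$. It suffices to show that the first term of the last sum in \eqref{eq: distance} is at most the total of the others. Take independent $\{0,1\}$-valued random variables $\xi_2,\dots,\xi_r$ with means $h_2,\dots,h_r$. Then $Z:=m-\sum_{j\ge2}\xi_j$ has mean $h_1=h$. It is an integer, so $Z^2\ge Z$, and
\[
\sum_{j\ge2}h_j(1-h_j)=\operatorname{Var}Z=\mathbb{E}[Z^2]-h^2\ge h-h^2.\qedhere
\]
\end{proof}

The second lemma is the analogue of the fact that an off-diagonal matrix entry involves only two indices.

\begin{lemma}\label{lem: basis}
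Let $p_1,\dots,p_r$ be a maximal frame, with span $\fa$. Then $\fa^\perp$ has an orthonormal basis $B$ such that each $v\in B$ lies in $N_{p_i}$ for all but at most two indices $i$.
\end{lemma}

\begin{proof}
For $X\in\fk$, the function $t\mapsto\ip{\exp(tX)p_i}{p_j}$ takes values in $[0,1]$ and equals $0$ or $1$ at $t=0$. Its derivative there is zero, so $\fk\fa\subseteq\fa^\perp$. In particular $\ip{[X,Y]x}{y}=0$ for $X,Y\in\fk$ and $x,y\in\fa$. Since $X$ and $Y$ are skew-symmetric, this says
\begin{equation}\label{eq: symmetric}
\ip{Xy}{Yx}=\ip{Xx}{Yy}.
\end{equation}

The smooth map $K\times\fa\to V$, $(g,x)\mapsto gx$, is onto, by Proposition \ref{prop: frames}(1) and strong symmetry. By Sard's theorem its differential is onto at some point $(g,x)$. The image of that differential is $g(\fk x+\fa)$, so $\fk x=\fa^\perp$. This is an open condition on $x\in\fa$. We may therefore fix such an $x=\sum_i\lambda_ip_i$ for which the $\lambda_i$ are distinct and the sums $\lambda_i+\lambda_j$, $i<j$, are distinct.

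Define a linear operator $D$ on $\fa^\perp$ by
\[
D(Xx):=X(x^2),\qquad X\in\fk.
\]
By \eqref{eq: symmetric} with $y=x^2$, if $Xx=0$ then $X(x^2)\in\fa^\perp$ is orthogonal to $\fk x=\fa^\perp$, hence zero. So $D$ is well defined, and the same identity shows that it is symmetric. Let $B$ be an orthonormal basis of eigenvectors of $D$, empty if $\fa=V$.

Let $v=Xx\in B$ have eigenvalue $\mu$. Then $X$ annihilates
\[
w:=x^2-\mu x=\sum_i(\lambda_i^2-\mu\lambda_i)p_i.
\]
For $i\ne j$, the $i$th and $j$th coefficients agree only if $\lambda_i+\lambda_j=\mu$, which happens for at most one pair $\{i,j\}$. For every other index $i$, the $i$th coefficient is not repeated, so $p_i=\varphi(w)$ for an indicator function $\varphi$. Since $\exp(tX)$ fixes $w$, it fixes $p_i$, by Lemma \ref{lem: calculus}. The maximal frame $(\exp(tX)p_j)_j$ thus contains $p_i$, and so $\exp(tX)x\in N_{p_i}$ for all $t$. By Lemma \ref{lem: subspace}, the derivative $v$ at $t=0$ lies in $N_{p_i}$ too.
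\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: quadratic}]
Let $\Pi_i$ be the orthogonal projection onto the span of $B\setminus N_{p_i}$. These projections commute and vanish on $\fa$. The kernel of $\Pi_i$ is spanned by $\fa$ and $B\cap N_{p_i}$, so it lies in $N_{p_i}$ by Lemma \ref{lem: subspace}.

Let $f$ be an idempotent, and put $h_i:=\ip{f}{p_i}$. Lemma \ref{lem: lower}, with $z=f-\Pi_if$, gives
\begin{equation}\label{eq: lower}
\|\Pi_if\|^2\ge2h_i(1-h_i)\qquad\text{for each }i.
\end{equation}
On the other hand, each $v\in B$ belongs to at most two of the sets $B\setminus N_{p_i}$. With \eqref{eq: distance}, this gives
\[
\sum_i\|\Pi_if\|^2\le2\sum_{v\in B}\ip{f}{v}^2=2\dist(f,\fa)^2=\sum_i2h_i(1-h_i).
\]
So equality holds in \eqref{eq: lower} for every $i$. Since $f^2=f$, this is \eqref{eq: key} for $x=f$.

Now fix any maximal frame $(q_j)$, and let $x=\sum_j\mu_jq_j$. Both sides of \eqref{eq: key} are quadratic forms in $(\mu_1,\dots,\mu_r)$, and we have shown that they agree on $\{0,1\}^r$. A quadratic form is determined by its values on the basis vectors and their pairwise sums, so they agree on $\R^r$. Every $x\in V$ arises in this way.
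\end{proof}

\section{Strongly symmetric spectral sets are Jordan state spaces}\label{sec: main}

\begin{proposition}\label{prop: Jordan}
$V$ carries the structure of a Euclidean Jordan algebra, with $x\bullet x=x^2$, whose normalized state space is $\Omega$. Maximal frames are Jordan frames.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: quadratic}, $x\mapsto\ip{x^2}{z}$ is a quadratic form when $z$ is a pure state. Pure states span $V$, so this holds for all $z$. Thus there is a unique symmetric operator $L_z$, depending linearly on $z$, with
\[
\ip{L_zx}{x}=\ip{x^2}{z}\qquad\text{for all }x.
\]
Define the bilinear product $x\bullet y:=L_xy$. For a maximal frame, \eqref{eq: key} reads
\[
L_{p_i}y=\ip{y}{p_i}p_i+\tfrac12\Pi_iy.
\]
These $r$ operators commute, and $p_i\bullet p_j=\delta_{ij}p_i$. Expanding an arbitrary $x$ in a maximal frame, we obtain
\[
x\bullet x=x^2,\qquad x\bullet e=x,\qquad L_{x^2}L_x=L_xL_{x^2}.
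\]
The last equation is the Jordan identity.

The trilinear form $T(x,y,z):=\ip{x\bullet y}{z}$ is symmetric in its last two arguments, and $T(z,x,x)=\ip{x^2}{z}=T(x,x,z)$. Polarizing in $x$ gives $2T(z,x,y)=T(x,y,z)+T(y,x,z)$, so
\[
3T(z,x,y)=T(x,y,z)+T(y,x,z)+T(z,x,y).
\]
The right side is symmetric in $x,y,z$, and hence so is $T$. This says that the product is commutative and the inner product associative. So $V$ is a Euclidean Jordan algebra with unit $e$.

Its squares are the nonnegative combinations of maximal frames, which by spectrality make up $V_+$. On nonzero idempotents $u$ takes positive integer values, so pure states are primitive and maximal frames are Jordan frames. By (J1), $\tr=u$. The normalized state space is therefore $\Omega$.
\end{proof}

We can now complete the proof of the main result.

\begin{restated}
A nonempty finite-dimensional compact convex set is spectral and strongly symmetric exactly when, up to affine isomorphism, it is a simplex or the normalized state space of a simple Euclidean Jordan algebra.
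\end{restated}

\begin{proof}
By Propositions \ref{prop: examples} and \ref{prop: Jordan}, it remains to show that the algebra just constructed is simple unless $\Omega$ is a simplex. By (J4), write $V=I_1\oplus\dots\oplus I_s$, where the $I_l$ are simple ideals with units $e_l$. Each pure state is primitive, so it lies in one $I_l$. A maximal frame sums to $e$, so its members in $I_l$ sum to $e_l$. In particular it meets every $I_l$.

Elements of $K$ commute with squaring, so they are algebra automorphisms and permute the $I_l$. By strong symmetry, either every $2$-frame lies within a single $I_l$, or none does. In the first case a maximal frame lies in one ideal, so $s=1$ and $V$ is simple. In the second, every maximal frame has exactly one member in each $I_l$, namely $e_l$. Then $e_1,\dots,e_s$ are the only pure states, and $\Omega$ is a simplex.
\end{proof}

\section{Discussion}\label{sec: discussion}

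\subsection{Relations with other constructions of the Jordan product}

Recovering a product from squaring is as old as the subject \cite{JNW}. Defining the square spectrally on a convex state space, and then proving it quadratic, is the strategy of Alfsen and Shultz \cite{AS}. They assume a further property, such as preservation of purity by the projections onto faces, or the Hilbert ball property. Recently Arai, Ono and Umekawa \cite[Theorem 5]{AOU} obtained the same product from entropic hypotheses. Once orthonormal spectral decompositions are available, their third-order regularity condition amounts to assuming that $\sum_i\lambda_i(x)^3$ is a polynomial in $x$. Proposition \ref{prop: quadratic} derives the corresponding fact from spectrality and strong symmetry alone, and we use neither of these characterizations.

\subsection{Origins of the ingredients}

The content of Proposition \ref{prop: frames} is known from \cite{BMU}, and the inner product is that of M\"uller and Ududec \cite{MU}. They prove self-duality without spectrality, which here shortens the positivity argument to a few lines. The variance bound for integer random variables in Lemma \ref{lem: lower} is folklore.

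Lemma \ref{lem: basis} adapts a standard argument for polar actions and isoparametric submanifolds \cite{Dadok,PT}: up to sign, $D$ is a shape operator of the orbit $Kx$. The relevance of polar actions to this problem was recognized in \cite{BH}. The lemma takes the place of the interference postulate in \cite{BMU}, which supplies a decomposition into contributions from pairs of frame elements and is used there to prove purity preservation. Our use of such a decomposition is in the same spirit. What we believe to be new is the combination of Lemmas \ref{lem: lower} and \ref{lem: basis} to obtain \eqref{eq: key}.

\section{Conclusion}

Barnum and Hilgert asked in \cite{BH} whether Jordan structure could be reached more directly from spectrality and strong symmetry. The argument above does so. Beyond linear algebra and elementary convexity, the construction of the algebra needs only Sard's theorem and the fact that a compact linear group is a Lie group preserving an inner product.

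\end{document}
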